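# Covering a Disk by Disks with Optimal Worst-Case Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the worst-case area problem for covering a circular region by unequal disks: the critical covering density is $9/4$. Thus, any set of disks of total area at least $9\pi/4$ can be arranged to cover the unit disk, and no smaller total area gives this guarantee. The question goes back to L. Fejes Tóth, who considered it for general convex bodies in 1984. The answer is known for parallelograms ($3$) and triangles ($2$); for the disk, the best upper bound was $2.97$, due to Dumitrescu and Jiang. Our proof is constructive. It transfers the layer method that Fekete et al. developed for packing squares into a disk to a covering problem: the few largest disks are placed explicitly, and the others fill layers in order of decreasing size. The analysis needs no computer assistance.

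## 1 Introduction

Deciding whether given disks can cover a region is difficult, even for a handful of congruent disks. This makes simple sufficient conditions valuable, and the simplest ones depend only on the total area.

For a planar convex body $C$, the *critical covering density* $f(C)$ is the smallest number with the following property: every sequence of smaller positive homothetic copies of $C$, with total area at least $f(C)$ times that of $C$, can be translated to cover $C$. In 1984, L. Fejes Tóth conjectured that $f(C)\le 3$ for all $C$; see [1, 2]. The exact value for a disk has remained open. We show that it is $9/4$.

**Theorem 1.** *Every finite or countable set of closed disks of total area at least $9\pi/4$ can cover the unit disk $\mathcal D$. For every positive $A<9\pi/4$, some set of disks of total area $A$ cannot cover $\mathcal D$.*

The second statement follows from a well-known example.

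**Lemma 2.** *Three disks of radius $r<\sqrt3/2$ cannot cover $\mathcal D$.*

*Proof.* Each of them meets the unit circle in an arc of length at most $2\arcsin r<2\pi/3$. ∎

Our contribution is the first statement. Section 2 describes the covering algorithm, and Section 3 collects elementary estimates. Section 4 analyzes the subroutines, and Section 5 proves that the algorithm always succeeds.

### 1.1 Related work: covering by homothetic copies

Moon and Moser [10] proved that $f(C)=3$ for squares, and hence for parallelograms. Füredi [7] proved that $f(C)=2$ for triangles. For arbitrary planar convex bodies, Januszewski [8] obtained $f(C)\le 6.5$.

The closest earlier work is by Dumitrescu and Jiang [2]. They confirmed the conjecture of Fejes Tóth for the disk by showing $f(\mathcal D)\le2.97$. To our knowledge, the gap between $9/4$ and this bound has not been narrowed since. Fekete et al. [4] determined the critical area for covering any rectangle by disks, with a computer-assisted proof. For optimal coverings of a disk by few congruent disks, see G. Fejes Tóth [3].

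### 1.2 Related work: layer methods

Shelf packing was used by Moon and Moser [10] to find the critical density $1/2$ for packing squares into a square. Fekete, Keldenich and Scheffer [6] used concentric rings to obtain the value $1/2$ for disks in a disk.

Our plan comes from Fekete, Gurunathan, Juneja, Keldenich, Kleist and Scheffer [5], who found the value $8/(5\pi)$ for squares in a disk. They choose an explicit placement according to the sizes of the first few objects. They cut the rest of the curved container into layers that fit the subsequent objects, and they turn a failure of the algorithm into a bound on the total area.

We follow this plan with concentric layers, which are halved as the disks get smaller. Dyadic subdivisions are a standard tool in online covering; see Kuperberg [9]. The resulting bound is linear in the angle to be covered. This lets us treat arbitrarily many layers at once, and convexity arguments take the place of the interval arithmetic used in [4, 5, 6].

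## 2 A worst-case optimal algorithm

We identify disks with their radii. As in [4], the *weight* of a disk $r$ is $r^2$. The input has total weight at least $9/4$. We may assume that this total is finite, as otherwise we pass to a finite subset. We may also assume $1>r_1\ge r_2\ge\cdots$, where missing disks have radius $0$. Let
$$u_i=r_i^2,\qquad \theta_i=\arcsin r_i .$$
A disk is *large* if its radius exceeds $0.51$, and $k$ denotes the number of large disks.

We use polar coordinates $(\rho,\psi)$ about the center of $\mathcal D$, and we measure sectors by *half* their opening angle. By $S(s,\Gamma)$ we denote any rotated copy of $\{s\le\rho\le1,\ |\psi|\le\Gamma\}$; thus $S(s,\pi)$ is an annulus. A *slice* is a circular sector with apex at the origin. A disk of radius $\sin\theta$ is in *chord position* if its center has distance $\cos\theta$ from the origin. One of its diameters is then a chord of $\mathcal D$ with half-angle $\theta$.

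Two functions occur throughout:
$$e(u)=u-0.487\arcsin\sqrt u,\qquad h(u)=u+\tfrac5{12}\bigl(1-\sqrt u\bigr)^2 .$$
Informally, $e(u)$ is the extra cost of using a large disk along the boundary, and $h(u)$ is the cost of using it at the center.

### 2.1 Outline of Layer Covering

Our algorithm, Layer Covering, executes the first applicable case below. The subroutines are described in Section 2.2. They always receive all disks that have not yet been placed.

**(C1)** If $k=0$, center $r_1$ at the origin and apply Layer Filling to $S(r_1,\pi)$.

**(C2)** If $\theta_1+\theta_2+\theta_3+\theta_4\ge\pi$, cover $\mathcal D$ with $r_1,\dots,r_4$ alone. Otherwise, let $\Gamma=\pi-\theta_1-\theta_2-\theta_3$. If $k\ge3$ and $\Gamma\le0.498$, put $r_1,r_2,r_3$ in chord position on consecutive chords and apply Sector Covering to the remaining sector $S(\cos\Gamma-\sin\Gamma,\Gamma)$.

**(C3)** If $r_1\ge0.8$, center $r_1$ at distance $\min\{r_1-\frac12,\cos\theta_1\}$ from the origin. It contains a slice of radius $1$ and some half-angle $\alpha$. Apply Sector Covering to $S(\frac12,\pi-\alpha)$.

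**(C4)** In the remaining case, $0.51<r_1<0.8$. We use the first applicable subcase.

- **(C4a)** If $\sum_{i<k}\theta_i\ge\pi$ or $\sum_{i<k}e(u_i)+h(u_k)\le0.72$, center $r_k$ at the origin and apply Sector Covering to $S(r_k,\pi)$.
- **(C4b)** If $k=2$, center $r_1$ at distance $0.34$ from the origin. With $\alpha$ defined as in (C3), apply Sector Covering to $S(\frac25,\pi-\alpha)$.
- **(C4c)** If $k\ge3$, center $r_1$ and $r_2$ at distance $\frac12$ from the origin. Going around $\mathcal D$, arrange the slice of radius $1$ covered by $r_1$, then one sector with inner radius $0.1$ for each of $r_3,\dots,r_k$, and then the slice of radius $1$ covered by $r_2$. If a gap of half-angle $\Gamma>0$ remains, apply Sector Covering to $S(s,\Gamma)$ in this gap, with $s=\frac12$ if $\Gamma\le0.8$ and $s=\frac25$ otherwise.

We will see that (C4a) always applies when $k=1$.

### 2.2 Subroutines of Layer Covering

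Both subroutines aim to cover a sector $S(s,\Gamma)$ with $0<s<1$.

**Layer Filling.** For $j\ge0$, divide $[s,1)$ into $2^j$ half-open intervals of half-width $w_j=2^{-j-1}(1-s)$. These are the *layers* of level $j$. A disk $r\le\sqrt5\,w_0$ has level $j$ if $\frac{\sqrt5}2w_j<r\le\sqrt5\,w_j$.

We maintain a *progress* function $p$ on $[s,1)$, initially $0$. It records that the polar angles between $0$ and $2p(\rho)$ have been covered at radius $\rho$. Disks are processed by nonincreasing radius, so $p$ is constant on every layer of the current level.

A disk $r$ of level $j$ is assigned to a layer of level $j$ with minimum progress. If this layer has midpoint $m$, the disk covers the next *piece* of it, and the progress of the layer increases by
$$\theta=\arctan\frac{\sqrt{r^2-w_j^2}}{m}.$$
We stop as soon as $\min p\ge\Gamma$.

**Sector Covering.** Let $w=(1-s)/2$. For $w<r<1$, define
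$$\gamma_s(r)=\begin{cases}\arctan\dfrac{\sqrt{r^2-w^2}}{1-w}&\text{if } r^2\le w,\\[2mm] \arcsin r&\text{if } r^2\ge w.\end{cases}$$
The two expressions agree for $r^2=w$. A disk is *wide* if $r>\frac{\sqrt5}2w$. Each wide disk covers a sector $S(s,\gamma_s(r))$, and these sectors are placed side by side. If part of $S(s,\Gamma)$ remains, it is passed to Layer Filling together with the other disks.

Lemma 4 shows that the disks do cover the pieces and sectors assigned to them.

## 3 Estimates based on convexity

Every numerical claim in this paper is reduced, by monotonicity or convexity, to values of elementary functions at explicit points. These can be checked with a pocket calculator. The following values are used repeatedly; each has error below $10^{-4}$.

| $u$ | $0.2601$ | $0.33$ | $0.36$ | $0.4$ | $0.45$ | $0.47$ | $0.5476$ | $0.64$ |
|---|---|---|---|---|---|---|---|---|
| $\arcsin\sqrt u$ | $0.5352$ | $0.6119$ | $0.6435$ | $0.6847$ | $0.7353$ | $0.7554$ | $0.8331$ | $0.9273$ |
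| $e(u)$ | $-0.0005$ | $0.0320$ | $0.0466$ | $0.0665$ | $0.0919$ | $0.1021$ | $0.1419$ | $0.1884$ |
| $h(u)$ | $0.3601$ | $0.4055$ | $0.4267$ | $0.4563$ | $0.4951$ | $0.5112$ | $0.5758$ | $0.6567$ |

We also use that $\arccos$ is concave and decreasing on $[0,1]$.

**Lemma 3.**

(a) *The function $g(r)=r^2/\arcsin r$ increases on $(0,0.8]$. It satisfies $g(0.51)<0.487$, $g(\sqrt{0.33})<0.54$, $g(0.6)<0.56$ and $g(1/\sqrt2)=2/\pi$.*

(b) *On $[0.26,0.64]$, the function $h$ is increasing and convex. For $0<\beta\le2/\pi$, the derivative of $u-\beta\arcsin\sqrt u$ on this interval lies in $[0,1-\beta]$.*

(c) *For $\arcsin0.51\le\theta\le\pi/2$, we have $e(\sin^2\theta)\le\min\{0.296,\ 0.482\,\theta-0.258\}$.*

*Proof.* (a) The derivative of $\sin^2\theta/\theta$ has the sign of $2\theta-\tan\theta$, which is positive on $(0,1]$.

(b) We have $h(u)=\frac{17}{12}u-\frac56\sqrt u+\frac5{12}$. The derivative in question is $1-\beta/\bigl(2\sqrt{u(1-u)}\bigr)$, and $0.87\le2\sqrt{u(1-u)}\le1$.

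(c) For $0<\beta<1$, the maximum of $\sin^2\theta-\beta\theta$ on this interval is attained at the left endpoint or at $(\pi-\arcsin\beta)/2$. For $\beta=0.487$, the two values are below $0$ and $0.2956$. For $\beta=0.969$, both are below $-0.2584$. ∎

## 4 Analysis of subroutines

### 4.1 Placing individual disks

**Lemma 4.**

(a) *Let $0<w\le m$, $r>w$ and $\theta=\arctan\bigl(\sqrt{r^2-w^2}/m\bigr)$. A disk of radius $r$ can cover $\{|\rho-m|\le w,\ |\psi|\le\theta\}$.*

(b) *A disk of radius $r=\sin\theta$ in chord position covers $S(s,\theta)$ for every $s\ge\max\{0,1-2r^2\}$.*

(c) *A disk of radius $r$ centered at distance $c\in(0,r]$ from the origin contains all points with $\rho\le r-c$. If $|s-c|\le r\le s+c$, it contains a slice of radius $s$ and half-angle $\arccos\frac{s^2+c^2-r^2}{2sc}$, symmetric about the ray through its center.*

*Proof.* The squared distance between $(\rho,\psi)$ and a center $(c,0)$ is $\rho^2-2\rho c\cos\psi+c^2$.

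For (a), take $c=m/\cos\theta$. For $|\psi|\le\theta$, the squared distance is at most $(\rho-m)^2+m^2\tan^2\theta\le r^2$.

For (b), take $c=\cos\theta$. For $|\psi|\le\theta$, the squared distance is at most
$$\rho^2-2\rho\cos^2\theta+\cos^2\theta=\sin^2\theta+(\rho-1)(\rho-\cos2\theta), \tag{1}$$
and $\cos2\theta=1-2r^2$.

For (c), the first claim is the triangle inequality. The disk contains both the origin and the arc of the slice, so it contains the slice by convexity. ∎

In particular, a disk $r$ can cover $S(s,\gamma_s(r))$. The next lemma compares its weight with this half-angle.

**Lemma 5.** *Let $w=(1-s)/2$ and $w<y\le\sqrt w\le t\le0.8$. If $r^2\le\beta\gamma_s(r)$ holds for $r=y$ and for $r=t$, then it holds for all $r\in[y,t]$.*

*Proof.* On $[\sqrt w,t]$, we have $r^2/\gamma_s(r)=g(r)\le g(t)\le\beta$. On $[y,\sqrt w]$, the weight $r^2=w^2+(1-w)^2\tan^2\gamma$ is a convex function of $\gamma=\gamma_s(r)$. The inequality holds at both endpoints of this interval, and hence throughout. ∎

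Part (a) of the following lemma is a folklore consequence of Thales' theorem.

**Lemma 6.**

(a) *If $\theta_1+\dots+\theta_4\ge\pi$, then $r_1,\dots,r_4$ can cover $\mathcal D$.*

(b) *Suppose $\Gamma=\pi-\theta_1-\theta_2-\theta_3$ satisfies $0<\Gamma\le\theta_3$. If $r_1,r_2,r_3$ are in chord position on consecutive chords, then all uncovered points of $\mathcal D$ lie in a sector $S(\cos\Gamma-\sin\Gamma,\Gamma)$.*

*Proof.* (a) Shrink the disks until the half-angles sum to $\pi$, and put them in chord position on consecutive chords. The chords bound an inscribed polygon with at most four sides. Each disk contains the circular segment cut off by its chord, by Lemma 4(b). Every interior point of the polygon sees some side under an angle of at least $\pi/2$, so it lies in the corresponding disk.

(b) Add an auxiliary disk of radius $\sin\Gamma$ on the fourth chord, with center $(\cos\Gamma,0)$. By the proof of (a), every uncovered point $(\rho,\psi)$ lies in this disk, so $\rho\ge\cos\Gamma-\sin\Gamma$.

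Suppose that $|\psi|>\Gamma$. Then the squared distance from the auxiliary center is at least the expression (1) with $\theta=\Gamma$, which forces $\rho\ge\cos2\Gamma$. The point lies in the angular range of some $r_i$ with $i\le3$, and $\rho\ge\cos2\Gamma\ge\cos2\theta_i$. It is therefore covered by Lemma 4(b), a contradiction. ∎

### 4.2 Layer Filling

Let
$$b(s,y)=\frac58(1-s^2)+\frac{y^2}{3}\ln\frac1s .$$

**Lemma 7.** *Let $0<s<1$ and $0<y\le\frac{\sqrt5}2(1-s)$. Layer Filling covers $S(s,\Gamma)$ with any set of disks of radius at most $y$ whose weight exceeds*
$$b(s,y)\,\Gamma+\min\Bigl\{\tfrac{\sqrt5}{2}\,y(1-s),\ \tfrac5{12}(1-s)^2\Bigr\}.$$

*Proof.* Let $\omega(\rho)=\frac54\rho+\frac{y^2}{3\rho}$, so that $\int_s^1\omega=b(s,y)$. We first bound the weight of one disk in terms of its piece.

Consider a layer with midpoint $m$ and half-width $w$, and a disk $r\le y$ with $\frac{\sqrt5}2w\le r\le\sqrt5\,w$. Let $\ell=\sqrt{r^2-w^2}$ and $\theta=\arctan(\ell/m)$. Since $w/2\le\ell\le2w$, we have
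$$r^2=w^2+\ell^2\le\tfrac52w\ell\qquad\text{and}\qquad\ell^2\le\tfrac45r^2\le\tfrac45y^2 .$$
For $\tau\ge0$, we have $\arctan\tau\ge3\tau/(3+\tau^2)$, because the difference vanishes at $0$ and has derivative $4\tau^4/\bigl((1+\tau^2)(3+\tau^2)^2\bigr)$. With $\tau=\ell/m$, this gives $\ell\le\theta\bigl(m+\ell^2/(3m)\bigr)$. By convexity of $\omega$, we obtain
$$r^2\le\theta\cdot2w\Bigl(\frac54m+\frac{y^2}{3m}\Bigr)\le\theta\int_{m-w}^{m+w}\omega . \tag{2}$$

Now suppose that $\mu=\min p<\Gamma$ after finitely many disks have been placed. It suffices to show that these disks weigh at most the bound in the statement. Every piece starts at progress at most $\mu$, since the minimum progress never decreases. Call a piece *protruding* if it ends at progress greater than $\mu$.

In the coordinates (radius, progress), the non-protruding pieces are rectangles in $[s,1)\times[0,\mu]$ with disjoint interiors. By (2), their disks weigh at most $b(s,y)\,\mu$ in total.

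The layers of the protruding pieces are pairwise disjoint, since otherwise the later of two pieces would start beyond $\mu$. Their half-widths thus sum to at most $(1-s)/2$. A disk in a layer of half-width $w$ weighs at most $y\sqrt5\,w$. Hence the protruding disks weigh at most $\frac{\sqrt5}2y(1-s)$ in total.

For the second bound, choose $\rho_0$ with $p(\rho_0)=\mu$. No protruding layer contains $\rho_0$. Let $L_0\supset L_1\supset\cdots$ be the layers containing $\rho_0$. Every protruding layer is contained in one of the layers $L_{j-1}\setminus L_j$, $j\ge1$, which has half-width $w_j$. A disk in a layer of half-width $w$ weighs at most $5w^2$, so the protruding disks assigned within $L_{j-1}\setminus L_j$ weigh at most $5w_j^2$ together. Finally,
$$\sum_{j\ge1}5w_j^2=\tfrac5{12}(1-s)^2 .\qquad ∎$$

### 4.3 Sector Covering

**Lemma 8.** *Let $s<1$, and assume either*
$$s\ge\tfrac12,\quad \beta=0.487,\quad t=0.51,\qquad\text{or}\qquad s\ge\tfrac25,\quad \beta=0.56,\quad t=0.6 .$$
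*Sector Covering covers $S(s,\Gamma)$ with a given set of disks of radius less than $1$ if one of the following holds, where the sums range over the given disks with $r>t$:*

(i) $\sum\arcsin r\ge\Gamma$;

(ii) *the weight of the set exceeds* $\ \beta\Gamma+\frac5{12}(1-s)^2+\sum\bigl(r^2-\beta\arcsin r\bigr)$.

*Proof.* Let $w=(1-s)/2$ and $y=\frac{\sqrt5}2w$. Then $w<y\le\sqrt w\le t$. Every disk with $r>t$ is thus wide and has $\gamma_s(r)=\arcsin r$, which proves the claim under (i).

The quantity
$$b(s,y)=\tfrac58(1-s^2)+\tfrac5{48}(1-s)^2\ln\tfrac1s$$
decreases in $s$. It is below $0.4869$ for $s=\frac12$ and below $0.5594$ for $s=\frac25$, so $b(s,y)\le\beta$. Applying (2) to a disk of radius $y$ in the layer $[s,1)$ gives $y^2\le\beta\gamma_s(y)$. By Lemma 3(a), also $t^2\le\beta\gamma_s(t)$. Lemma 5 now yields $r^2\le\beta\gamma_s(r)$ for all $r\in[y,t]$.

Let $\Theta$ be the total half-angle covered by the wide disks; we may assume $\Theta<\Gamma$. These disks weigh at most $\beta\Theta+\sum_{r>t}(r^2-\beta\arcsin r)$. Under (ii), the other disks weigh more than $\beta(\Gamma-\Theta)+\frac5{12}(1-s)^2$, and Lemma 7 applies. ∎

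## 5 Analysis of the main algorithm

We show that Layer Covering succeeds in each case. Together with Lemma 2, this proves Theorem 1.

### 5.1 Analysis of (C1)

**Lemma 9.** *In case (C1), Layer Covering covers $\mathcal D$.*

*Proof.* Let $x=r_1\le0.51$, so that $x\le\frac{\sqrt5}2(1-x)$. By Lemma 7 with $s=y=x$, it suffices to show that
$$x^2+\frac{5\pi}8(1-x^2)+\frac\pi3x^2\ln\frac1x+\frac{\sqrt5}2x(1-x)<\frac94 .$$
Since $x\ln(1/x)<0.368$, the left-hand side is at most $1.964+1.504x-2.081x^2$. The maximum of this quadratic is below $2.24$. ∎

### 5.2 Analysis of (C2)

This case contains the extremal instance of three disks of radius $\sqrt3/2$.

**Lemma 10.** *In case (C2), Layer Covering covers $\mathcal D$.*

*Proof.* If $\theta_1+\dots+\theta_4\ge\pi$, use Lemma 6(a). Otherwise, $0\le\theta_4<\Gamma\le0.498<\pi/6<\theta_3$. By Lemma 6(b), it remains to cover $S(s,\Gamma)$, where $s=\cos\Gamma-\sin\Gamma>0.4$. All remaining disks have radius below $\sin\Gamma<0.6$.

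On $[\pi/6,\pi/2]$, the function $\sin^2\theta-\frac{\sqrt3}2\theta$ attains its maximum at $\pi/3$. Hence $u_i\le\frac34+\frac{\sqrt3}2(\theta_i-\frac\pi3)$ for $i\le3$, and the remaining disks weigh at least $\frac{\sqrt3}2\Gamma>0.866\,\Gamma$.

The function $1-\cos\Gamma+\sin\Gamma$ is convex on $[0,0.498]$, vanishes at $0$, and is below $0.6$ at $0.498$. Thus $1-s\le0.6\,\Gamma/0.498$, and
$$0.56\,\Gamma+\tfrac5{12}(1-s)^2\le0.56\,\Gamma+\frac{0.15}{0.498}\,\Gamma<0.862\,\Gamma .$$
Lemma 8(ii) with $\beta=0.56$ applies. ∎

From now on, (C2) does not apply, so
$$\theta_1+\theta_2+\theta_3+\theta_4<\pi,\qquad\text{and}\qquad\theta_1+\theta_2+\theta_3<\pi-0.498\ \text{ if }k\ge3 . \tag{3}$$

### 5.3 Analysis of (C3)

**Lemma 11.** *In case (C3), Layer Covering covers $\mathcal D$.*

*Proof.* Let $c=\min\{r_1-\frac12,\cos\theta_1\}$. By Lemma 4(c), the disk $r_1$ contains all points with $\rho\le\frac12$, so only $S(\frac12,\pi-\alpha)$ remains. We claim that
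$$\alpha>0.72\qquad\text{and}\qquad u_1-0.487\,\alpha\le0.296 . \tag{4}$$

If $c=\cos\theta_1$, then $\alpha=\theta_1>0.927$, and (4) follows from Lemma 3(c).

Otherwise, $c=r_1-\frac12$ lies in $[0.3,c^*]$, where $c^*=(\sqrt7-1)/4$ is the value at which the two placements coincide. Here $\alpha=\arccos\bigl(\frac3{8c}-\frac12\bigr)$ is increasing and concave in $c$. Hence $\alpha\ge\arccos\frac34>0.7227$, and $(c+\frac12)^2-0.487\,\alpha$ is convex in $c$. Its value is below $0.289$ at $c=0.3$, and at most $0.296$ at $c^*$ by the previous paragraph. This proves (4).

Let $E=\sum_{i=2}^ke(u_i)$. By Lemma 8(ii) with $\beta=0.487$, the algorithm succeeds if
$$u_1-0.487\,\alpha+E<\tfrac94-0.487\pi-\tfrac5{48}=0.6158\ldots$$
By (4), it suffices to show $E\le0.312$. We use Lemma 3(c), the inequalities (3), and $\theta_1>0.927$.

- If $k\le2$, then $E\le0.296$.
- If $k=3$, then $\theta_2+\theta_3<1.717$, so $E\le0.482\cdot1.717-2\cdot0.258<0.312$.
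- If $k=4$, then $\theta_2+\theta_3+\theta_4<2.215$, so $E\le0.482\cdot2.215-3\cdot0.258<0.294$.
- If $k\ge5$, then either Lemma 8(i) applies, or $\sum_{i=2}^k\theta_i<\pi-\alpha<2.422$. In the latter case, $E\le0.482\cdot2.422-4\cdot0.258<0.136$. ∎

### 5.4 Analysis of (C4)

In this case, all large disks have weight in $(0.2601,0.64)$. On this interval, $e$ and $h$ are increasing by Lemma 3(b).

#### 5.4.1 Analysis for one centered disk

**Lemma 12.** *In case (C4a), Layer Covering covers $\mathcal D$. This case applies whenever $k=1$.*

*Proof.* Apply Lemma 8 with $s=r_k$, $\Gamma=\pi$ and $\beta=0.487$. Condition (i) reads $\sum_{i<k}\theta_i\ge\pi$. Condition (ii) holds if
$$\sum_{i<k}e(u_i)+h(u_k)<\tfrac94-0.487\pi=0.72004\ldots$$
For $k=1$, we have $h(u_1)\le h(0.64)<0.72$. ∎

In the remaining cases, we therefore know that
$$\sum_{i<k}\theta_i<\pi\qquad\text{and}\qquad\sum_{i<k}e(u_i)+h(u_k)>0.72 . \tag{5}$$

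#### 5.4.2 Analysis for two large disks

**Lemma 13.** *In case (C4b), Layer Covering covers $\mathcal D$.*

*Proof.* Since $e(0.5476)+h(0.5476)<0.718$, (5) implies $u_1>0.5476$, that is, $r_1>0.74$. By Lemma 4(c), the disk $r_1$ contains all points with $\rho\le\frac25$, and
$$\alpha=\arccos\frac{1.1156-u_1}{0.68}.$$

We apply Lemma 8(ii) with $s=\frac25$ and $\beta=0.56$. Only $r_2$ can contribute to the sum in that condition. By Lemma 3(b), its contribution is at most
$$u_1-0.56\,\theta_1\le0.0811+0.44(u_1-0.5476).$$
It thus suffices to show that
$$u_1-0.56\,\alpha+0.0811+0.44(u_1-0.5476)<\tfrac94-0.56\pi-0.15=0.3407\ldots$$
The left-hand side is convex in $u_1$. It is below $0.303$ at $u_1=0.5476$ and below $0.316$ at $u_1=0.64$. ∎

#### 5.4.3 Analysis for three or more large disks

**Lemma 14.** *In case (C4c), Layer Covering covers $\mathcal D$.*

The proof consists of five claims. We first check that the two largest disks are big enough for the placement.

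**Claim 15.** *We have $u_1>0.36$ and $u_2>0.33$.*

*Proof.* Note that $e(u_i)=(g(r_i)-0.487)\,\theta_i$. If $u_1\le0.36$, then Lemma 3(a) and the first part of (5) give
$$\sum_{i<k}e(u_i)+h(u_k)\le0.073\pi+h(0.36)<0.66 .$$
If $u_2\le0.33$, then in the same way the sum is at most
$$e(u_1)+0.053(\pi-\theta_1)+h(0.33)=(u_1-0.54\,\theta_1)+0.053\pi+h(0.33).$$
By Lemma 3(b), the expression in parentheses is largest for $u_1=0.64$. The total is thus at most $0.1393+0.1666+0.4055<0.72$. Both cases contradict the second part of (5). ∎

For $i=1,2$, the disk $r_i$ covers a slice of radius $1$ and half-angle $\alpha_i=\alpha(u_i)$, where
$$\alpha(u)=\arccos\bigl(\tfrac54-u\bigr).$$
For $3\le i\le k$, the disk $r_i$ covers $S(0.1,\gamma_i)$, where $\gamma_i=\gamma_{0.1}(r_i)$. As $r_1>0.6$, all points with $\rho\le0.1$ lie in $r_1$. Hence everything is covered outside a gap, which is a slice of half-angle
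$$\Gamma=\pi-\alpha_1-\alpha_2-\sum_{i=3}^k\gamma_i .$$
We may assume $\Gamma>0$. No disk $r_i$ covers an arc of the unit circle with half-angle greater than $\theta_i$. By (3), it follows that $\Gamma>0.498$ if $k=3$.

For $s\in\{\frac25,\frac12\}$ and $i=1,2$, the disk $r_i$ also contains a slice of radius $s$ and half-angle $\varphi_s(u_i)$, where
$$\varphi_s(u)=\arccos\frac{s^2+\frac14-u}{s}.$$
Measured across the gap, the rays through the centers of $r_1$ and $r_2$ enclose the angle $\alpha_1+2\Gamma+\alpha_2$. Therefore, only $S(s,\Gamma)$ remains to be covered, provided that
$$\varphi_s(u_1)+\varphi_s(u_2)\ge\alpha_1+\alpha_2+2\Gamma . \tag{6}$$

Next, we bound the weight of the large disks.

**Claim 16.** *We have $\sum_{i\le k}u_i\le\frac2\pi(\pi-\Gamma)+\varepsilon$, where $\varepsilon=0.15$ if $k=3$, and $\varepsilon=0.1454$ if $k\ge4$.*

*Proof.* The function $u-\frac2\pi\alpha(u)$ is convex. At $u=0.33,\ 0.36,\ 0.5,\ 0.64$, it is below $0.0737,\ 0.0586,\ 0.04,\ 0.0577$, respectively.

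We have $\gamma_{0.1}(0.51)=\arctan\frac{0.24}{0.55}>0.411$ and $\frac2\pi\cdot0.411>0.51^2$. Lemma 5 with $y=0.51$ and $t=1/\sqrt2$ thus gives $u_i\le\frac2\pi\gamma_i$ for all $3\le i\le k$ with $u_i\le\frac12$. By (3), this includes all $i\ge4$.

If $u_3\le\frac12$, the inequality therefore holds with $0.0586+0.0737<0.1454$ in place of $\varepsilon$.

If $u_3>\frac12$, then $r_1$ and $r_2$ contribute at most $0.0577$ each. The disk $r_3$ contributes $u_3-\frac2\pi\theta_3$, which increases with $u_3$ by Lemma 3(b). For $k=3$, (3) gives $\theta_3<0.882$, and this contribution is below $0.0346$. For $k\ge4$, (3) and $\theta_4>0.535$ give $\theta_3<0.869$, and the contribution is below $0.03$. ∎

Consequently, the remaining disks, all of radius at most $0.51$, have weight
$$R\ge\tfrac14-\varepsilon+\tfrac2\pi\Gamma . \tag{7}$$

**Claim 17.** *If $\Gamma\le0.8$, the algorithm succeeds.*

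*Proof.* Here $s=\frac12$. For $u\in\{u_1,u_2\}$, let $\varphi=\varphi_{1/2}(u)$. Then $\cos\varphi=1-2u$, so $\varphi>0.8$ and $\cos\alpha(u)=\frac34+\frac12\cos\varphi$. By the Cauchy–Schwarz inequality,
$$\cos(\varphi-0.8)-\tfrac12\cos\varphi\le\sqrt{\tfrac54-\cos0.8}<\tfrac34 .$$
Hence $\cos(\varphi-0.8)<\cos\alpha(u)$, that is, $\varphi>\alpha(u)+0.8$. This gives (6).

By Lemma 8(ii), it suffices to show $R>0.487\,\Gamma+\frac5{48}$. For $k\ge4$, this follows from (7), as $\frac14-\varepsilon=0.1046>\frac5{48}$. For $k=3$, it follows from (7) and $\Gamma>0.498$, as $0.1+0.149\cdot0.498>\frac5{48}$. ∎

**Claim 18.** *If $k\ge4$, then $\Gamma\le0.8$.*

*Proof.* Let $d_i=u_i-0.26$. By Lemma 3(b) and $e(0.2601)<0$, we have $e(u_i)\le0.513\,d_i$ for $i\le k$. By convexity, $h(u_k)\le0.361+0.78\,d_k$, since this holds at $0.26$ and at $0.64$. Moreover, $d_k\le\frac14\sum_{i\le k}d_i$. Thus (5) yields
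$$0.72<0.361+0.513\sum_{i\le k}d_i+0.267\,d_k\le0.361+0.58\sum_{i\le k}d_i .$$
Hence $\sum_{i\le k}u_i>0.618+4\cdot0.26=1.658$. Claim 16 now gives $\frac2\pi\Gamma<2.1454-1.658$, so $\Gamma<0.77$. ∎

**Claim 19.** *If $k=3$ and $\Gamma>0.8$, the algorithm succeeds.*

*Proof.* Here $s=\frac25$. By (7), we have $R\ge0.1+\frac2\pi\Gamma>0.56\,\Gamma+0.15$, so Lemma 8(ii) applies. It remains to verify (6). With $\lambda(u)=\varphi_{2/5}(u)+\alpha(u)$, this condition reads
$$\lambda(u_1)+\lambda(u_2)+2\gamma_3\ge2\pi . \tag{8}$$

On $[0.33,0.64]$, we have
$$\lambda'(u)=\frac{2.5}{\sin\varphi_{2/5}(u)}+\frac1{\sin\alpha(u)}\ge2.5+\frac1{\sqrt{1-0.61^2}}>3.76 .$$
If $u_3\ge0.47$, the left-hand side of (8) is thus at least
$$2\lambda(0.47)+2\arcsin\sqrt{0.47}>2\cdot2.397+2\cdot0.755>2\pi .$$

Now let $u_3<0.47$. Define
$$\Lambda(u)=\lambda(u)-7.3\,e(u),\qquad G(u)=2\gamma_{0.1}(\sqrt u)+7.3\,\bigl(0.72-h(u)\bigr).$$
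The function $\Lambda$ is increasing, because $e'\le0.513$ and $7.3\cdot0.513<3.76$. Using (5), we get
$$\lambda(u_1)+\lambda(u_2)+2\gamma_3\ge2\Lambda(u_2)+7.3\bigl(e(u_1)+e(u_2)\bigr)+2\gamma_3>2\Lambda(u_2)+G(u_3).$$
Furthermore, (5) implies $u_2>0.4$, since $e(0.64)+e(0.4)+h(0.4)<0.712$.

The function $\gamma_{0.1}(\sqrt u)$ equals $\arctan\bigl(\sqrt{u-0.2025}/0.55\bigr)$ on $[0.2601,0.45]$ and $\arcsin\sqrt u$ on $[0.45,0.47]$. It is concave on each of these intervals, and hence so is $G$. We have
$$G(0.2601)>3.44,\qquad G(0.45)>3.11,\qquad G(0.47)>3.03,$$
$$\Lambda(0.4)>1.614,\qquad\Lambda(0.45)>1.643 .$$
If $u_3\le0.45$, then $2\Lambda(u_2)+G(u_3)>2\cdot1.614+3.11>2\pi$. If $0.45<u_3<0.47$, then $u_2>0.45$, and $2\Lambda(u_2)+G(u_3)>2\cdot1.643+3.03>2\pi$. This proves (8). ∎

Claims 17, 18 and 19 establish Lemma 14. With Lemmas 9–13, this completes the proof of Theorem 1.

## 6 Conclusion and future directions

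The critical density for covering a disk by disks is $9/4$, with three congruent disks as a worst case. By affine invariance, $f(E)=9/4$ for every ellipse $E$. The theorem can also serve as a building block in recursive covering algorithms: any set of disks of weight $W$ can stand in for a single disk of radius $\frac23\sqrt W$.

The conjecture of Fejes Tóth for general convex bodies is not settled here, as our layers rely on rotational symmetry. Other natural problems are to find the critical density when the radii are bounded, and to determine it for covering a ball by balls in three dimensions.
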